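\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}

\newcommand{\M}{{\mathcal{M}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Colored Motzkin Paths and a Variant of Berele Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Eu, Fu, Hou and Hsu
that standard Young tableaux of bounded height are in bijection with colored
Motzkin paths, including its refinements by the exact height and by the number
of odd columns. A word is inserted into an auxiliary tableau by a variant of
Berele's algorithm. The tableau ends up empty exactly when the word is a
Yamanouchi word, and its successive shapes then form the path.
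\end{abstract}

\maketitle

\section{Introduction}

\subsection{Standard Young tableaux with bounded height}
Write $\T_n^{(h)}$ for the set of standard Young tableaux (SYTs) of size $n$
having at most $h$ rows, and $\widetilde{\T}_n^{(h)}$ for those having exactly
$h$ rows. These tableaux were counted by Regev \cite{Regev} for $h\le 3$ and by
Gouyou-Beauchamps \cite{Gouyou} for $h=4,5$. Gessel \cite{Gessel} gave
determinantal generating functions for all $h$.

Words in this paper have positive integers as letters, and $|\omega|_j$ counts
the letters $j$ in $\omega$. A word is a \emph{Yamanouchi word} if
$|\mu|_j\ge|\mu|_{j+1}$ for every prefix $\mu$ and every $j\ge1$. As usual, an
SYT is identified with the Yamanouchi word whose $t$th letter is the index of
the row containing $t$. The number of rows is then the largest letter.

\subsection{Colored Motzkin paths}
We let \emph{steps} act on Young diagrams. For a \emph{color} $r\ge1$, the up
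step $U^{(r)}$ adds a cell to row $r$ and the down step $D^{(r)}$ removes one.
The level step $L$ changes nothing. A step is \emph{available} at a diagram if
the result is again a Young diagram, and a \emph{walk} is a sequence of steps,
each available in its turn. A \emph{colored Motzkin path} is a walk from
$\emptyset$ to $\emptyset$.

Let $\M_n^{(d)}$ be the set of such paths with $n$ steps and colors at most
$d$. These are the $d$-Motzkin paths of \cite{EFHH}, since the length of row
$r$ at any time is the number of steps $U^{(r)}$ taken so far minus the number
of steps $D^{(r)}$. The paths of $\M_n^{(d)}$ that use the color $d$ fall into
two classes:
\begin{align*}
\widehat{\M}_n^{(d)}&:\ \text{no level step is taken while row $d$ is nonempty;}\\
\overline{\M}_n^{(d)}&:\ \text{some level step is taken while row $d$ is nonempty.}
\end{align*}
In the language of \cite{EFHH}, a level step taken while row $d$ is nonempty is
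one that is enclosed in a matching $(U^{(d)},D^{(d)})$-pair.

\subsection{Main result}
Our purpose is to give a simpler proof of the following theorem of Eu, Fu, Hou
and Hsu \cite[Theorem 1.3 and Corollary 5.5]{EFHH}.

\begin{thm}\label{thm:main}
For $n,d\ge1$, there is a bijection $\phi_d:\M_n^{(d)}\to\T_n^{(2d+1)}$ that
maps $\widehat{\M}_n^{(d)}$ onto $\widetilde{\T}_n^{(2d)}$ and
$\overline{\M}_n^{(d)}$ onto $\widetilde{\T}_n^{(2d+1)}$. Moreover,
$\phi_d(\pi)$ has as many columns of odd length as $\pi$ has level steps.
\end{thm}

The proof uses a single algorithm, which does not depend on $d$. After fixing
notation in section 2, we describe the algorithm in section 3 and show that it
is reversible. In section 4 we show that it detects Yamanouchi words. The
theorem is read off in section 5.

\subsection{Related work}
Zeilberger \cite{Zeilberger} conjectured that
$|\M_n^{(d)}|=|\T_n^{(2d+1)}|$, learned from Xin that this follows from the
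determinants of Gessel \cite{Gessel} and Grabiner--Magyar \cite{GM}, and asked
for a bijection. Eu \cite{Eu} found one for $d=1$ and conjectured the version
for even height; see also \cite{MV} for three rows. The general bijection of
\cite{EFHH} is built by induction on $d$, through repeated passes over the path
with nested searches for critical steps.

The shortest proof we know of in the literature is that of Huh, Kim,
Krattenthaler and Okada \cite[Appendix B]{HKKO}, which goes through partial
matchings by means of growth diagrams. Related arguments appear in
\cite{BCFMM,Krattenthaler} and are surveyed in \cite{Mishna}. That route needs
the Robinson--Schensted correspondence with its symmetry, a second
correspondence between matchings and walks \cite{CDDSY}, and the theorems of
Schensted and Greene on monotone subsequences to carry the height bound through
both. The proof below needs none of these results. It has no intermediate
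family of objects, and the height bound comes from the fact that a tableau with
small entries has few rows.

Our algorithm is a modification of Berele's insertion \cite{Berele}, and our
auxiliary tableaux are King's symplectic tableaux \cite{King} with every entry
increased by one. In our notation, when $2i$ bumps $2i+1$ out of row $i$,
Berele cancels the two letters against each other. We instead cancel $2i+1$
against an entry $2k$ in the nearest \emph{lower} row $k$ that has one, and
record a level step if there is none. This change, and the resulting test for
Yamanouchi words, are to our knowledge new. Insertions that may leave the shape
unchanged occur already in Sundaram's orthogonal algorithm \cite{Sundaram}. The
facts about ordinary bumping and sliding that we use are classical
\cite[\S\S1.1, 1.2, 5.2]{Fulton}, and we include their short proofs.

\section{Admissible tableaux}

A \emph{tableau} is a Young diagram filled with positive integers that weakly
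increase along rows and strictly increase down columns. In examples we separate
the rows by slashes. A \emph{corner} is a removable cell.

We call a tableau \emph{admissible} if, for each $r$, all entries of row $r$
are at least $2r$. Row $r$ of an admissible tableau is \emph{tight} if it
begins with $2r$. We also imagine a row $0$ above the tableau, and declare it
to be tight.

\subsection{Bumping}
In Schensted's \emph{row insertion}, a letter $y$ enters a row and replaces the
leftmost entry larger than $y$, which then enters the next row. If there is no
such entry, $y$ is appended to the row and the process ends. In \emph{reverse
insertion}, a letter $y$ enters a row and replaces the rightmost entry smaller
than $y$, which then enters the row above. The letter that leaves row $1$ is
\emph{ejected}. To reverse-insert \emph{from a corner} is to remove that cell
and let its entry enter the row above. A replacement in either direction is
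undone by a replacement in the other.

The filling remains a tableau after every replacement. Indeed, let $z$ be
displaced from column $c$ in a row insertion. The cell below is absent or holds
an entry larger than $z$, so $z$ lands in a column $c'\le c$, below an entry
smaller than $z$. Likewise, a letter $z$ leaving column $c$ in a reverse
insertion lands in a column $c'\ge c$, where any entry below it is larger than
$z$.

\subsection{Sliding}
Consider a tableau with one empty cell, the \emph{hole}; the order conditions
apply to the remaining entries. In Sch\"utzenberger's \emph{outward move}, the
hole changes places with the smaller of its right and lower neighbors. In an
\emph{inward move}, it changes places with the larger of its left and upper
neighbors. Ties are decided in favor of the vertical move, and a sole neighbor
is always chosen.

Each move preserves the order conditions and is undone by a move of the other
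kind. For instance, let $y$ move up from $(r+1,c)$ to $(r,c)$. Only row $r$
needs checking. The entry in $(r,c+1)$ is at least $y$ by the rule, and the
entries $a$ in $(r,c-1)$ and $b$ in $(r+1,c-1)$, if present, satisfy
$a<b\le y$. Since $b\le y$, an inward move takes $y$ back. The other three
directions are checked in the same way.

\section{The insertion and its inverse}

\subsection{The map $\Psi$}
The following algorithm takes an admissible tableau $P$ and a letter $x$, and
returns a tableau $P'$ and a step $s$.

\smallskip\noindent
{\bf Algorithm A.}
\begin{enumerate}
\item[(A1)] Row-insert $x$ into $P$, except that if a letter $2i+1$ is about to
enter row $i+1$ (for some $i\ge0$), \emph{discard} it and stop the insertion.
Call the resulting tableau $Q$. If nothing was discarded, return $(Q,D^{(r)})$,
where $r$ is the row of the new cell.
\item[(A2)] If $2i+1$ was discarded and $Q$ has no tight row below row $i$,
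return $(Q,L)$.
\item[(A3)] Otherwise, let row $k$ be the first tight row of $Q$ below row $i$.
\emph{Erase} its first entry $2k$, move the hole outward until it reaches a
corner, and remove that cell. Return the resulting tableau and $U^{(r)}$, where
$r$ is the row of the removed cell.
\end{enumerate}
In each case $s$ leads from the shape of $P'$ to the shape of $P$.

We apply the algorithm to a word $\omega=x_1\cdots x_n$ from right to left. Put
$P_n=\emptyset$, and for $t=n,\dots,1$ let $(P_{t-1},s_t)$ be the output for
$(P_t,x_t)$. Define
\[
\Psi(\omega)=(P_0,\ s_1s_2\cdots s_n).
\]
The second component is a walk from the shape of $P_0$ to $\emptyset$.

\begin{exa}\label{exa:forward}
For $\omega=112321342112524$ the computation runs as follows. The column
``lost'' lists the letters discarded or erased.
\[
\begin{array}{r|c|l|c|l}
t&x_t&P_{t-1}&\text{lost}&s_t\\ \hline
15&4&4&&D^{(1)}\\
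14&2&2/4&&D^{(2)}\\
13&5&25/4&&D^{(1)}\\
12&2&22/45&&D^{(2)}\\
11&1&25/4&1,2&U^{(2)}\\
10&1&45&1,2&U^{(2)}\\
9&2&25/4&&D^{(2)}\\
8&4&24/45&&D^{(2)}
\end{array}
\qquad
\begin{array}{r|c|l|c|l}
t&x_t&P_{t-1}&\text{lost}&s_t\\ \hline
7&3&23/44&5&L\\
6&1&34/4&1,2&U^{(2)}\\
5&2&24&3,4&U^{(2)}\\
4&3&23/4&&D^{(2)}\\
3&2&22&3,4&U^{(2)}\\
2&1&2&1,2&U^{(1)}\\
1&1&\emptyset&1,2&U^{(1)}\\
\multicolumn{5}{c}{}
\end{array}
\]
Thus $P_0=\emptyset$, and $s_1\cdots s_{15}$ is a path in
$\overline{\M}^{(2)}_{15}$.
\end{exa}

\subsection{The map $\Psi^{-1}$}
The next algorithm takes an admissible tableau $P'$ and a step $s$ available at
its shape. It returns the final tableau $P$ and the ejected letter $x$.

\smallskip\noindent
{\bf Algorithm B.}
\begin{enumerate}
\item[(B1)] If $s=D^{(r)}$, reverse-insert from the last cell of row $r$, and
stop.
\item[(B2)] If $s=L$, put $Q=P'$ and let row $i$ be its last tight row. Go to
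(B4).
\item[(B3)] If $s=U^{(r)}$, attach a hole to the end of row $r$. Move it inward
until it first occupies a cell $(k,1)$ such that $k=1$ or the entry above is
less than $2k$. Fill the hole with $2k$ to obtain $Q$. Let row $i$ be the last
tight row of $Q$ above row $k$. Go to (B4).
\item[(B4)] Reverse-insert $2i+1$, starting in row $i$ of $Q$. (If $i=0$, the
letter $1$ is ejected at once.)
\end{enumerate}

\begin{exa}\label{exa:backward}
Starting from $P_0=\emptyset$, the path
$U^{(1)}LU^{(1)}LD^{(1)}U^{(2)}D^{(2)}D^{(1)}$ produces the tableaux
$2,\ 3,\ 23,\ 33,\ 3,\ 3/4,\ 4,\ \emptyset$ and ejects the word $12123134$. At
the sixth step $k=2$ and $i=0$, because row $1$ of $3/4$ is not tight.
\end{exa}

To prove that the two algorithms are inverse to each other, we treat bumping
and sliding separately. In both lemmas, $P$, $Q$ and $R$ range over all
admissible tableaux.

\begin{lem}\label{lem:bump}
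The insertion in {\rm(A1)} is a bijection from the pairs $(P,x)$ to the
disjoint union of the pairs $(Q,c)$, with $c$ a corner of $Q$, and the pairs
$(Q,i)$, with $i\ge0$ a tight row of $Q$. Here $c$ is the new cell and $2i+1$
is the discarded letter.
\end{lem}

\begin{proof}
By induction on $r$, a letter about to enter row $r$ is at least $2r-1$: it is
either discarded, or it is at least $2r$ and can only displace a letter that is
at least $2r+1$. Hence $Q$ is admissible. If $2i+1$ is discarded and $i\ge1$,
it was displaced from row $i$ by $2i$, so row $i$ is tight. Reverse insertion,
as in (B1) or (B4), recovers $(P,x)$.

Conversely, apply this reverse insertion to any pair $(Q,c)$ or $(Q,i)$. In the
second case, with $i\ge1$, the first replacement is possible and leaves a
tableau, because row $i$ begins with $2i$ and all entries below row $i$ exceed
$2i+1$. The entries in the remaining cells only increase, so we obtain a pair
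$(P,x)$ with $P$ admissible. Inserting $x$ into $P$ retraces the replacements.
No letter is discarded too early, since each letter to be put back into a row
$r$ is an entry of row $r$ of $Q$, and so is at least $2r$.
\end{proof}

\begin{lem}\label{lem:slide}
The erasing and sliding in {\rm(A3)} give a bijection from the pairs $(Q,k)$,
with $k\ge1$ a tight row of $Q$, to the pairs $(R,c)$, with $c$ a cell that can
be added to the shape of $R$.
\end{lem}

\begin{proof}
Outward moves carry entries up or to the left, so $R$ is admissible. The inward
moves of (B3) retrace them. These do not stop at a cell $(r,1)$ with $r>k$,
because the entry then above the hole came from row $r$ of $Q$ and is at least
$2r$. They do stop at $(k,1)$, because any entry above that cell is smaller
than the erased $2k$. So $(Q,k)$ is recovered.

Conversely, apply the moves of (B3) to any pair $(R,c)$. An entry that moves
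down into row $r$ is at least $2r$. In the first column this is due to the
stopping rule, and elsewhere the entry is at least as large as its new left
neighbor. When the hole stops at $(k,1)$, the letter $2k$ is larger than the
entry above, at most the entry to the right, and smaller than the entry below,
whenever these exist. We thus obtain an admissible $Q$ whose row $k$ is tight,
and outward moves lead back to $(R,c)$.
\end{proof}

\begin{pro}\label{pro:bijection}
The map $\Psi$ is a bijection from the words of length $n$ to the pairs
$(P_0,\pi)$, where $P_0$ is an admissible tableau and $\pi$ is a walk of $n$
steps from the shape of $P_0$ to $\emptyset$.
\end{pro}

\begin{proof}
We first show that algorithm A is a bijection from the pairs $(P,x)$ to the
pairs $(P',s)$ with $P'$ admissible and $s$ available at its shape. By Lemma
\ref{lem:bump}, the inputs correspond to the pairs $(Q,c)$ and $(Q,i)$. The
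pairs $(Q,c)$ give each output with a down step exactly once. Let
$0=i_0<i_1<\cdots<i_m$ be the tight rows of $Q$. Rule (A2) sends $(Q,i_m)$ to
$(Q,L)$, which gives each output with a level step exactly once. Rule (A3)
shifts $(Q,i_0),\dots,(Q,i_{m-1})$ to $(Q,i_1),\dots,(Q,i_m)$ and then applies
Lemma \ref{lem:slide}, which gives each output with an up step exactly once.
The inverse is algorithm B.

Now let $(P_0,s_1\cdots s_n)$ be given. For $t=1,\dots,n$, the pair
$(P_{t-1},s_t)$ comes from a unique $(P_t,x_t)$, and the shape of $P_t$ is the
diagram reached by the walk after $t$ steps. In particular $P_n=\emptyset$, so
$x_1\cdots x_n$ is the unique preimage.
\end{proof}

\section{Yamanouchi words and the empty tableau}

\subsection{The invariants}
For a word $\omega$ and $j\ge1$, put
\[
\eps_j(\omega)=\max_\mu\,\bigl(|\mu|_{j+1}-|\mu|_j\bigr),
\]
where $\mu$ runs over all prefixes of $\omega$, including the empty one. Write
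$\omega\sim\omega'$ if $\eps_j(\omega)=\eps_j(\omega')$ for all $j$. A word is
Yamanouchi if and only if all its $\eps_j$ vanish. Since
$\eps_j(x\omega)=\max\{0,\ \eps_j(\omega)+|x|_{j+1}-|x|_j\}$ for a letter $x$,
the relation $\omega\sim\omega'$ implies $x\omega\sim x\omega'$.

The number $\eps_j$ depends only on the \emph{$j$-subword}, formed by the
letters $j$ and $j+1$. It is unchanged if we delete from this subword
\begin{enumerate}
\item[(R1)] a factor $j^m(j+1)^m$, or
\item[(R2)] the last letter, provided the subword ends with $j$ or with
$j^m(j+1)^m$, $m\ge1$.
\end{enumerate}
Indeed, in both cases each value of $|\mu|_{j+1}-|\mu|_j$ that disappears is at
most an earlier value that remains.

The \emph{reading word} $\rho(P)$ of a tableau lists its rows from top to
bottom, each from right to left. A hole is skipped.

\subsection{Invariance under insertion}

\begin{lem}\label{lem:invariance}
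If algorithm A takes $(P,x)$ to $(P',s)$, then $x\rho(P)\sim\rho(P')$.
\end{lem}

\begin{proof}
We follow the word $x\rho(P)$ through the algorithm, writing the traveling
letter just before the row that it is about to enter.

\smallskip
\emph{Bumping.} Appending a letter to a row does not change the word. If $y$
displaces $z$, a factor $yAzB$ becomes $AyBz$, where the letters of $A$ are at
least $z$ and those of $B$ are at most $y$. The $j$-subword is affected only if
$(y,z)=(j,j+1)$. In that case a factor $j(j+1)^{a+1}j^b$ becomes
$(j+1)^aj^{b+1}(j+1)$, and (R1) reduces both to $(j+1)^aj^b$.

\smallskip
\emph{Discarding and erasing.} At this moment the word is $\rho(Q)$ with the
letter $2i+1$ placed after row $i$, which is tight. We delete this letter and,
in case (A3), the letter $2k$ that ends the reading of row $k$. Only the
following $j$-subwords are affected. Recall that all entries below row $r$ are
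at least $2r+2$.
\begin{itemize}
\item $j=2i$, if $i\ge1$. The subword ends with the first entry $j$ of row $i$
and the discarded $j+1$. Apply (R2).
\item $j=2i+1$. If row $i+1$ is not tight, the subword ends with the discarded
$j$, and (R2) applies. If it is tight, then $k=i+1$, and the effect is to
delete a factor $j(j+1)$. Apply (R1).
\item $j=2k-1$, if $k>i+1$. Row $k-1$ is not tight, so each of the $m\ge1$
entries $2k$ in row $k$ has $2k-1$ above it. Hence the subword ends with
$j^m(j+1)^m$. Apply (R2).
\item $j=2k$. The subword ends with the erased $j$. Apply (R2).
\end{itemize}

\smallskip
\emph{Sliding.} A horizontal move does not change the word. Let $y$ move up
from $(r+1,c)$ to $(r,c)$. In the word it passes the entries of row $r+1$ to
the right of column $c$, which are larger than $y$, and the entries of row $r$
to the left of column $c$, which are smaller than $y$. So only $j=y$ and
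$j=y-1$ matter. Each $y+1$ that it passes has a $y$ above it, and each $y-1$
that it passes has a $y$ below it. For either value of $j$, therefore, a factor
$j^m(j+1)^m\,y$ of the $j$-subword becomes $y\,j^m(j+1)^m$, for some $m\ge0$.
Apply (R1).
\end{proof}

\begin{pro}\label{pro:yamanouchi}
If $\Psi(\omega)=(P_0,\pi)$, then $\omega\sim\rho(P_0)$. In particular,
$\omega$ is a Yamanouchi word if and only if $P_0=\emptyset$.
\end{pro}

\begin{proof}
Lemma \ref{lem:invariance} and downward induction on $t$ give
$x_{t+1}\cdots x_n\sim\rho(P_t)$. The empty word is Yamanouchi. The reading
word of a nonempty admissible tableau is not, since its first letter is at
least $2$.
\end{proof}

\section{The bijection $\phi_d$}

It remains to read the height from the path. Give the steps $U^{(r)}$ and
$D^{(r)}$ the \emph{rank} $2r$, and give a level step the rank $2r+1$ if it is
taken at a diagram with exactly $r$ rows.

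\begin{pro}\label{pro:rank}
If $\omega$ is nonempty and $\Psi(\omega)=(P_0,\pi)$, then the largest letter
$h$ of $\omega$ is the maximum of the entries of $P_0$ and the ranks of the
steps of $\pi$.
\end{pro}

\begin{proof}
Each $P_t$ is admissible with entries at most $h$, so it has at most $h/2$
rows. A step of rank larger than $h$ could thus only be a level step at a
diagram with $r$ rows, where $h=2r$. But then row $r$ of $Q$ is tight, and (A2)
would require a discarded letter $2i+1\ge2r+1>h$. Hence all ranks are at most
$h$.

If $h$ is not an entry of $P_0$, a letter $h$ is lost at some time. If $h=2k$,
it is erased from row $k$, and the step is $U^{(r)}$ with $r\ge k$. If
$h=2i+1$, it is discarded when $Q$ has exactly $i$ rows, since row $i$ is tight
and a further row would have entries larger than $h$. The step is then $L$. In
both cases the step has rank at least $h$.
\end{proof}

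\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{pro:bijection} and \ref{pro:yamanouchi}, $\Psi$ restricts
to a bijection from the SYTs of size $n$ to the colored Motzkin paths with $n$
steps. By Proposition \ref{pro:rank}, the number of rows of the SYT is the
largest rank of a step of the path. By definition, a path lies in $\M_n^{(d)}$,
$\widehat{\M}_n^{(d)}$ or $\overline{\M}_n^{(d)}$ exactly when this rank is,
respectively, at most $2d+1$, equal to $2d$, or equal to $2d+1$. So we may take
for $\phi_d$ the restriction of the inverse bijection to $\M_n^{(d)}$.

An SYT with word $\omega$ has $|\omega|_1-|\omega|_2+|\omega|_3-\cdots$ columns
of odd length. Since $P_0=\emptyset$, every letter of $\omega$ is eventually
lost. A down step loses no letter, an up step loses one odd and one even
letter, and a level step loses one odd letter. The alternating sum therefore
equals the number of level steps.
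\end{proof}

\section{Concluding remarks}

The path in Example \ref{exa:forward} is the one assigned to the same word in
\cite[Example 4.1]{EFHH}. This suggests that algorithm B computes the original
bijection in a single pass. We have not proved this, and nothing above depends
on it.

Since $\Psi$ is defined on all words, it also applies to skew shapes. Let $\nu$
be a partition with at most $h$ parts. The skew SYTs with inner shape $\nu$ and
at most $h$ rows are encoded by the words on $\{1,\dots,h\}$ with
$\eps_j\le\nu_j-\nu_{j+1}$ for all $j$. By Propositions \ref{pro:bijection},
\ref{pro:yamanouchi} and \ref{pro:rank}, they correspond to the pairs
$(P_0,\pi)$ in which all entries and ranks are at most $h$ and $\rho(P_0)$
satisfies the same inequalities. For $h=3$ and $\nu=(2,1)$, the tableau $P_0$
is one of $\emptyset$, $2$, $3$, $23$. The ordinary Motzkin paths of length
$n+2$ that do not begin with two level steps reach the heights $0,1,1,2$ after
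their four possible pairs of initial steps. Hence there are $m_{n+2}-m_n$ such
skew tableaux with $n$ cells, where $m_n$ is the Motzkin number. This recovers
the formula conjectured by Regev that is treated in \cite{Eu}.

\begin{thebibliography}{99}

\bibitem{Berele} A. Berele, A Schensted-type correspondence for the symplectic
group, J. Combin. Theory Ser. A 43 (1986), 320--328.

\bibitem{BCFMM} S. Burrill, J. Courtiel, \'E. Fusy, S. Melczer, M. Mishna,
Tableau sequences, open diagrams, and Baxter families, European J. Combin. 58
(2016), 144--165.

\bibitem{CDDSY} W.Y.C. Chen, E.Y.P. Deng, R.R.X. Du, R.P. Stanley, C.H. Yan,
Crossings and nestings of matchings and partitions, Trans. Amer. Math. Soc. 359
(2007), 1555--1575.

\bibitem{Eu} S.-P. Eu, Skew-standard tableaux with three rows, Adv. in Appl.
Math. 45 (2010), 463--469.

\bibitem{EFHH} S.-P. Eu, T.-S. Fu, J.T. Hou, T.-W. Hsu, Standard Young tableaux
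and colored Motzkin paths, J. Combin. Theory Ser. A 120 (2013), 1786--1803;
arXiv:1302.3012.

\bibitem{Fulton} W. Fulton, Young Tableaux, London Math. Soc. Student Texts 35,
Cambridge University Press, 1997.

\bibitem{Gessel} I.M. Gessel, Symmetric functions and P-recursiveness, J.
Combin. Theory Ser. A 53 (1990), 257--285.

\bibitem{Gouyou} D. Gouyou-Beauchamps, Standard Young tableaux of height 4 and
5, European J. Combin. 10 (1989), 69--82.

\bibitem{GM} D.J. Grabiner, P. Magyar, Random walks in Weyl chambers and the
decomposition of tensor powers, J. Algebraic Combin. 2 (1993), 239--260.

\bibitem{HKKO} J. Huh, J.S. Kim, C. Krattenthaler, S. Okada, Bounded Littlewood
identities for cylindric Schur functions, arXiv:2301.13117.

\bibitem{King} R.C. King, Weight multiplicities for the classical groups, in:
Group Theoretical Methods in Physics, Lecture Notes in Phys. 50, Springer,
1976, 490--499.

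\bibitem{Krattenthaler} C. Krattenthaler, Bijections between oscillating
tableaux and (semi)standard tableaux via growth diagrams, J. Combin. Theory
Ser. A 144 (2016), 277--291.

\bibitem{MV} P. Matsakis, S. Vandervelde, A Motzkin-inspired bijection, J.
Integer Seq. 25 (2022), Article 22.7.8.

\bibitem{Mishna} M. Mishna, On standard Young tableaux of bounded height,
arXiv:1805.08130.

\bibitem{Regev} A. Regev, Asymptotic values for degrees associated with strips
of Young diagrams, Adv. in Math. 41 (1981), 115--136.

\bibitem{Sundaram} S. Sundaram, Orthogonal tableaux and an insertion algorithm
for $SO(2n+1)$, J. Combin. Theory Ser. A 53 (1990), 239--256.

\bibitem{Zeilberger} D. Zeilberger, The number of ways of walking in
$x_1\ge\cdots\ge x_k\ge0$ for $n$ days, starting and ending at the origin,
where at each day you may either stay in place or move one unit in any
direction, equals the number of $n$-cell standard Young tableaux with
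$\le2k+1$ rows, Personal Journal of Shalosh B. Ekhad and Doron Zeilberger,
2007.

\end{thebibliography}

\end{document}
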